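\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Compression With Random Access Using Local Samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which sources can be compressed nearly to their entropy so that any
one symbol can be recovered by reading a few stored bits. In the bit-probe
model, the answer is the sources that can be \emph{sampled} locally. A
sampler that reads $s$ random bits per symbol, however wastefully, yields a
code that is within a factor $1+\eps$ of the optimal length and reads
$O(s\log(1/\eps))$ bits per symbol. Conversely, every locally decodable code
yields a local sampler, in a sense made precise below. A refinement shows
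that $O(\log(1/\eps))$ probes suffice to come within $\eps$ of the optimal
rate for ergodic hidden Markov sources, and for high temperature Gibbs fields
on arbitrary graphs of bounded degree. For hidden Markov sources we prove
that this order is optimal under a mild arithmetic condition.
\end{abstract}

\section{Introduction}

Large data sets are usually stored once and then read in small pieces.
Compression makes this difficult, since an efficient code tends to spread
each symbol over much of the stored file. Much is known about avoiding the
difficulty when the symbols are independent. Correlated sources, which have
the most to gain from compression, are less well understood. Viola,
Weinstein and Yu \cite{VWY} showed that for some of them no efficient local
representation exists, and asked which statistical properties of a source
make one possible.

It helps to recall what the known methods cost. Makhdoumi et al.\
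\cite{MHMP} reach the entropy of a memoryless source with $O(\log n)$ probes
at block length $n$. Mazumdar, Chandar and Wornell \cite{MCW} come within
$\eps$ of it with $O(\eps^{-1}\log(1/\eps))$ probes, and show that non-dyadic
sources need $\Omega(\log(1/\eps))$. Tatwawadi, Bidokhti and Weissman
\cite{TBW} treat Markov sources, universally, with
$O(\eps^{-2}\log(1/\eps))$ probes. Succinct data structures for sets
\cite{Pat,HLYZZ} and for random walks \cite{VWY} can be applied to blocks of
length $\mathrm{poly}(1/\eps)$. This brings the cost down to logarithmic for
a biased coin and to polylogarithmic for a fully observed walk. General
stationary ergodic sources have recently been treated in \cite{CTV}, where
the aim is privacy rather than a small number of probes.

These methods rely either on a product formula for the probability of the
observed symbols or on cutting the source into separately coded blocks. A
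hidden Markov source has no such formula, and we know of no earlier bound
better than $\mathrm{poly}(1/\eps)$ for it. For a Gibbs field on an expander
graph, blocks do not help either, because every small set of sites has a
boundary comparable to its size. There we know of no earlier bound
independent of $n$.

We approach the problem through sampling. Section~\ref{sec:model} defines
codes and samplers. Section~\ref{sec:codes} contains the results. It shows
that local sampling and local decoding are equivalent up to a factor
$O(\log(1/\eps))$, which answers the question of \cite{VWY} in the bit-probe
model. It then obtains $O(\log(1/\eps))$ probes in total for hidden Markov
sources and Gibbs fields. Section~\ref{sec:conclusion} discusses what remains
open, and the proofs are in Appendix~\ref{app:proofs}.

\section{Compression Model}
\label{sec:model}

Logarithms are binary, $h$ is the binary entropy function, and
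$[n]=\{1,\dots,n\}$. Fix an alphabet $\Sigma$ of size $q\ge2$. A
\emph{source} is a sequence of distributions $P=P_n$ on $\Sigma^n$, and
$X=(X_1,\dots,X_n)$ has law $P$. Without any restriction on the decoder, the
infimum of the fixed rates at which the error probability can be made to
vanish is
\begin{equation}
\label{eq:H}
H=\inf\bigl\{R:\ \Pr[P(X)\ge2^{-nR}]\to1\bigr\}.
\end{equation}
For a stationary ergodic source, $H$ is the entropy rate.

A \emph{$(k,t)$ code} has an arbitrary encoder from $\Sigma^n$ to messages
$m\in\{0,1\}^k$. Its decoder consists of $n$ decision trees of depth at most
$t$. Tree $j$ probes bits of $m$ adaptively and outputs a guess for $X_j$.
The code makes an error if any of the $n$ guesses is wrong. We write
$t(\eps)$ for the least $t$ such that, as $n\to\infty$, there are $(k,t)$
codes with $k\le n(H+\eps)$ and error probability tending to zero. Bounds on
$t(\eps)$ refer to $\eps\to0$, with constants that may depend on the source.

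\subsection{Local Samplers}

A \emph{sampler} $\Phi$ also consists of $n$ decision trees with outputs in
$\Sigma$. These trees read a common family $U=(U_a)$ of independent fair
bits. The family is countably infinite, so a sampler is never charged for the
total randomness it uses. The trees may be infinite, but must halt with
probability one. The sampler has \emph{depth $s$} if no tree ever reads more
than $s$ bits.

Exact samplers seldom have bounded depth, so we also use a weaker condition.
A source has a \emph{light-tailed sampler} if $\Phi(U)$ has law $P$ for every
$n$, and there are constants $C,\kappa>0$ such that for each fixed $s$
\begin{equation}
\label{eq:tail}
\Pr\bigl[\text{more than $Ce^{-\kappa s}n$ trees read more than $s$ bits}\bigr]\to0
\qquad(n\to\infty).
\end{equation}

\section{Codes From Samplers}
\label{sec:codes}

A decoder and a sampler both turn bits into a source sequence. The decoder
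must make do with about $nH$ bits, but the encoder chooses them. The sampler
has as many bits as it likes, but they are random. We show that each can be
made to do the job of the other.

\subsection{Local Decoders Are Samplers}

One direction is an observation of Viola \cite{Vio}, who used it to derive
data structure lower bounds from sampling lower bounds. Run the decoder of a
$(k,t)$ code on a uniformly random message. The result is a sampler of depth
$t$, whose output law $Q$ satisfies
\begin{equation}
\label{eq:necessary}
Q(x)\ge2^{-k}\quad\text{for every $x$ that the code reproduces correctly.}
\end{equation}
So a source can be coded locally only if some shallow sampler gives its
typical sequences nearly their true probability, on an exponential scale.

The converse is less evident. To generate a hidden Markov source, for
example, a sampler spends randomness on the hidden states. Storing the bits
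it reads would cost far more than $nH$.

\subsection{Short Messages Can Drive Any Sampler}

Instead of storing the sampler's bits, we compute them from the message with
a low density generator matrix. Give each sampler bit $a$ an even
\emph{degree} $d_a$. Choose positions $i(a,1),\dots,i(a,d_a)$ uniformly from
$[k]$ and a uniform offset bit $o_a$, all independently, and put
\begin{equation}
\label{eq:ldgm}
U_a(m)=o_a\oplus m_{i(a,1)}\oplus\dots\oplus m_{i(a,d_a)}.
\end{equation}
These choices are part of the code. To store $x$, the encoder looks for a
message with $\Phi(U(m))=x$.

We analyze this by the second moment method, as Wainwright and Martinian
\cite{WM} did for lossy compression of a fair coin. The new difficulty is
that the target $\{U:\Phi(U)=x\}$ has no usable structure. Meel and Akshay
\cite{MA} met a similar difficulty for sparse parity constraints and overcame
it with an isoperimetric inequality. Here hypercontractivity plays that role.

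For $\delta\in[0,1]$, obtain $U^\delta$ from $U$ by flipping each bit $a$
independently with probability $(1-(1-2\delta)^{d_a})/2$. If two messages
differ in $\delta k$ positions, their images under \eqref{eq:ldgm} have the
law of $(U,U^\delta)$. For an event $A$, let
\[
\rho_A(\delta)=\Pr[U^\delta\in A\mid U\in A].
\]
The following lemma uses two degrees. The smaller one does not depend on the
target redundancy, which will matter in Section~\ref{sec:log}.

\begin{lemma}
\label{lem:cover}
For each $c\in(0,1/5]$ there is an even $d\ge4$ with the following property.
Let $\gamma\in(0,1/2]$, let $D\ge d$ be even with $2^{-cD}\le\gamma/4$, and
let every degree be $d$ or $D$. Suppose that
$\Pr[U\in A]\ge2^{-(1-\gamma)k}$ and
\begin{equation}
\label{eq:escape}
\rho_A(\delta)\le2^{-ck\min(1,D\delta)}\qquad(0\le\delta\le1/2).
\end{equation}
Then the probability that no message has $U(m)\in A$ is at most a quantity
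$\varphi(k,\gamma)$, which tends to zero as $k\to\infty$ for fixed $\gamma$.
\end{lemma}

When all degrees equal $D$, condition \eqref{eq:escape} holds for every event
of small enough probability. This gives a converse to \eqref{eq:necessary}.

\begin{theorem}
\label{th:general}
For $\eps\in(0,1/2]$ there is $D=O(\log(1/\eps))$, with an absolute implied
constant, such that the following holds. Let a sampler have depth $s$ and
output law $Q$, and let $T=\{x:Q(x)\ge2^{-(1-\eps)k}\}$.
\begin{enumerate}
\item[(a)] For every distribution $P$ there is a $(k,Ds)$ code whose error
probability is at most $P(\Sigma^n\setminus T)+\varphi(k,\eps)$.
\item[(b)] If $k$ is large enough in terms of $\eps$, there is a
$(k+\lceil\log k\rceil,\ Ds+\lceil\log k\rceil)$ code that reproduces every
$x\in T$.
\end{enumerate}
\end{theorem}

Nothing is assumed about stationarity or mixing, and $k$ may be much smaller
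than $n$. Together, \eqref{eq:necessary} and Theorem~\ref{th:general} show
that the number of probes needed at a given length is determined, up to a
factor $O(\log(1/\eps))$ in probes and $1+O(\eps)$ in length, by the depth
needed for sampling.

\subsection{Logarithmic Locality}
\label{sec:log}

A light-tailed sampler has to be stopped after about $\log(1/\eps)$ bits, and
each of these bits costs about $\log(1/\eps)$ probes. This leaves two tasks.
We must repair the symbols whose trees were stopped, and we would like to pay
the sum of the two logarithms instead of their product.

\subsubsection{Repairing Stopped Trees}

Combining a lossy code with a sparse correction is the approach of
\cite{MCW}. In our setting the decoder sees for itself that a tree has been
stopped, so the correction must be right only on the set $E$ of stopped
positions. This is an erasure quantization problem, and we solve it with the
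peeling and back substitution algorithm of Martinian and Yedidia \cite{MY},
which is also familiar from hashing \cite{MWHC}.

Identify $\Sigma$ with $\mathbb{Z}_q$. The correction table has three sections
of $g$ cells, each cell holding a symbol. The code assigns every position $j$
one uniformly random cell in each section, independently of all other
choices. The encoder fills the table so that the three cells of $j$ sum to
$x_j$ for all $j\in E$.

\subsubsection{Switches}

The large degree $D$ is needed only to separate messages that are close to
each other. For this purpose it is enough that a few sampler bits have large
degree, provided they visibly affect the output.

Suppose the bits of a sampler are divided into \emph{ordinary} and
\emph{special} ones. A \emph{switch} consists of a set of ordinary bits with
a prescribed setting, one special bit, a position $j$, and two distinct
symbols $y_0,y_1$. The switch is \emph{armed} when its ordinary bits have the
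prescribed setting. We require that when it is armed and its special bit
equals $b$, tree $j$ outputs $y_b$.

The sampler \emph{has switches} if there are constants $r,\beta>0$ such that,
for large $n$:
\begin{enumerate}
\item[(i)] there are at least $\beta n$ switches, using pairwise disjoint sets
of bits, each with at most $r$ ordinary bits;
\item[(ii)] no tree ever reads more than $r$ special bits.
\end{enumerate}
We give ordinary bits the constant degree $d$ and special bits the degree
$D$. Table~\ref{tab:code} shows the resulting code. The event $A_x$, defined
in the proof, says that the sampler outputs $x$, few trees are stopped, and
many switches are armed.

\begin{table}[htb]
\caption{Encoding and local decoding with a sampler stopped after $s$ bits.}
\label{tab:code}
\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}\small
\textsc{Encode}$(x)$
\begin{enumerate}\itemsep0pt
\item Find $m$ with $U(m)\in A_x$. Fail if there is none.
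\item Let $E$ be the set of trees that read more than $s$ bits of $U(m)$.
\item Repeatedly remove from $E$ a position having a cell that no other
remaining position uses, and reserve that cell for it. Fail if $E$ cannot be
emptied.
\item Start from the zero table. In reverse order of removal, set the cell
reserved for $j$ so that the three cells of $j$ sum to $x_j$.
\item Store $m$ and the table.
\end{enumerate}
\textsc{Decode}$(j)$
\begin{enumerate}\itemsep0pt
\item Run tree $j$, computing each bit it requests from \eqref{eq:ldgm}.
\item If it halts after at most $s$ bits, return its output.
\item Otherwise return the sum of the three cells of $j$.
\end{enumerate}
\end{minipage}}
\end{center}
\end{table}

\begin{theorem}
\label{th:log}
A source with a light-tailed sampler has $t(\eps)=O(\log^2(1/\eps))$. If the
sampler also has switches, then $t(\eps)=O(\log(1/\eps))$.
\end{theorem}

\subsection{Hidden Markov and Gibbs Sources}

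A \emph{hidden Markov source} is a process $X_j=\phi(S_j)$, where $(S_j)$ is a
stationary, irreducible, aperiodic Markov chain on a finite set. This covers
such chains themselves and their outputs through memoryless channels.

\begin{theorem}
\label{th:hmm}
Every hidden Markov source with positive entropy rate has a light-tailed
sampler with switches.
\end{theorem}

For the second family, fix $\Delta\ge1$ and $\omega>0$. For each $n$ take any
graph on $[n]$ with maximum degree at most $\Delta$, and let
\begin{equation}
\label{eq:gibbs}
P(x)\propto\prod_{j}\psi_j(x_j)\prod_{\text{edges }ij}\psi_{ij}(x_i,x_j),
\qquad \omega\le\psi_j\le1,\quad e^{-1/(2\Delta)}\le\psi_{ij}\le1.
\end{equation}
For instance, this includes Ising models with bounded external fields and
couplings of either sign and of size at most $1/(4\Delta)$.

\begin{theorem}
\label{th:gibbs}
Every source of the form \eqref{eq:gibbs} has a light-tailed sampler with
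switches.
\end{theorem}

Both samplers are built by coupling from the past \cite{PW}, evaluated
lazily as in \cite{FGWWY}. The first uses a skeleton of widely spaced states,
like the milestones of \cite{VWY}. The second uses a rejection form of the
Gibbs update, as in Liu, Wang and Yin \cite{LWY}. To each we add a last step
that supplies the switches.

The logarithm cannot in general be removed, because a shallow tree produces
only dyadic probabilities. This is the obstruction found for memoryless
sources in \cite{MCW} and for sets in \cite{Vio2}. Call $p$ \emph{far from
dyadic} if, for some $\nu$ and all integers $u\ge1$, its distance from
$2^{-u}\mathbb{Z}$ is at least $2^{-\nu u}$. Non-dyadic rationals, algebraic
irrationals and almost all real numbers have this property.

\begin{theorem}
\label{th:lower}
If some word has a probability that is far from dyadic under a hidden Markov
source, then $t(\eps)=\Omega(\log(1/\eps))$.
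\end{theorem}

Combining Theorems~\ref{th:log}--\ref{th:lower} gives the following.

\begin{corollary}
Hidden Markov sources with positive entropy rate, and the Gibbs fields
\eqref{eq:gibbs}, can be compressed at rate $H+\eps$ with vanishing block
error probability and $O(\log(1/\eps))$ probes per symbol in the worst case.
For such a hidden Markov source satisfying the condition of
Theorem~\ref{th:lower}, $t(\eps)=\Theta(\log(1/\eps))$.
\end{corollary}

\section{Concluding Remarks}
\label{sec:conclusion}

We have shown that a source can be stored compactly with random access
essentially when it can be sampled locally. The randomness that a sampler
wastes does not have to be stored, since a sparse linear map of a message of
nearly optimal length can stand in for it. Better local samplers will
therefore give codes for more sources. In particular, the temperature range
in \eqref{eq:gibbs} was chosen to keep the proof short.

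Our results count probes only. The decision trees depend on the source, and
the encoder searches through all messages. The question in \cite{VWY} was
posed for the word RAM, and we have not settled that computational version.
It would also be interesting to know whether the switches in
Theorem~\ref{th:log} are needed, and whether the same bounds hold for
non-adaptive decoders.

\appendix
\section{Proofs}
\label{app:proofs}

We use the small-set expansion theorem \cite[Section 9.5]{OD}. It states that
if $U$ is uniform, $U'$ is obtained by flipping each bit independently with
probability $(1-\theta)/2$ for some $\theta\in[0,1]$, and $\Pr[U\in A]=\mu$,
then
\begin{equation}
\label{eq:sse}
\Pr[U\in A,\ U'\in A]\le\mu^{2/(1+\theta)}.
\end{equation}
The bound remains true if bit $a$ has its own correlation
$\theta_a\in[0,\theta]$. Indeed, the left side is then
$\sum_S\widehat{1_A}(S)^2\prod_{a\in S}\theta_a$, which is nondecreasing in
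each $\theta_a$. It extends to countably many bits by approximating $A$ with
events that depend on finitely many. We also use, for $0\le\delta\le1/2$,
\begin{equation}
\label{eq:flip}
1-(1-2\delta)^D\ge1-e^{-2D\delta}\ge\tfrac45\min(1,D\delta).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Choose $\delta_0\in(0,1/2)$ with $h(\delta_0)\le c$. Put
$\eta_0=1-2\delta_0$, and choose an even $d\ge4$ with $\eta_0^{d-2}\le1/6$.
Let $\mu=\Pr[U\in A]$, and let $N$ count the messages with $U(m)\in A$. The
offsets make each $U(m)$ uniform, so $\E N=2^k\mu$ and
\begin{equation}
\label{eq:second}
\frac{\E N^2}{(\E N)^2}=\frac1{2^k\mu}\sum_{w=0}^k\binom kw\rho_A(w/k).
\end{equation}

First consider $w\le\delta_0k$. Applying \eqref{eq:escape} separately for
$w\le k/D$ and $w>k/D$ gives
\[
\sum_{w\le\delta_0k}\binom kw\rho_A(w/k)
\le(1+2^{-cD})^k+2^{k(h(\delta_0)-c)}\le2^{\gamma k/2}+1.
\]
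The degrees are even, so $\rho_A(\delta)=\rho_A(1-\delta)$, and the same bound
holds for $w\ge(1-\delta_0)k$. Since $2^k\mu\ge2^{\gamma k}$, these two ranges
contribute at most $4\cdot2^{-\gamma k/2}$ to \eqref{eq:second}.

For the remaining $w$, put $\eta=1-2w/k$, so that $|\eta|<\eta_0$. Every bit
has correlation between $0$ and $\theta=\eta^d$. By \eqref{eq:sse} and
$\mu\ge2^{-k}$,
\[
\rho_A(w/k)/\mu\le\mu^{-2\theta/(1+\theta)}\le2^{2k\eta^d}.
\]
If $|\eta|\le k^{-1/3}$, this is at most $2^{2k^{-1/3}}$, and the weights
$2^{-k}\binom kw$ sum to at most one. Otherwise we use
$2^{2k\eta^d}\le e^{k\eta^2/4}$, which follows from the choice of $d$, and
Hoeffding's bound $2^{-k}\binom kw\le e^{-k\eta^2/2}$. Altogether
\eqref{eq:second} is at most $1+\varphi(k,\gamma)$, where
\[
\varphi(k,\gamma)=2^{2k^{-1/3}}-1+(k+1)e^{-k^{1/3}/4}+4\cdot2^{-\gamma k/2}.
\]
Chebyshev's inequality gives $\Pr[N=0]\le\varphi(k,\gamma)$.
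\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Take $c=1/5$ and $\gamma=\eps$ in Lemma~\ref{lem:cover}. Give every bit the
least admissible degree $D$, which is $O(\log(1/\eps))$. Fix $x\in T$. The
law of $U$ has no atoms, so the event $\{\Phi(U)=x\}$ contains an event $A$
of probability exactly $\mu=2^{-(1-\eps)k}\le2^{-k/2}$. With
$\theta=(1-2\delta)^D$, inequalities \eqref{eq:sse} and \eqref{eq:flip} give
\begin{equation}
\label{eq:generic}
\rho_A(\delta)\le\mu^{(1-\theta)/(1+\theta)}\le2^{-k(1-\theta)/4}
\le2^{-(k/5)\min(1,D\delta)}.
\end{equation}
Hence, except with probability $\varphi(k,\eps)$ over the code, some message
has $\Phi(U(m))=x$. The decoder $m\mapsto\Phi(U(m))$ makes at most $Ds$
probes per symbol. Averaging over $x\sim P$ proves (a).

For (b), let $k$ be so large that $\varphi(k,\eps)\le1/2$, and draw $k$ codes
independently. The expected number of $x\in T$ missed by all of them is at
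most $|T|2^{-k}\le2^{-\eps k}<1$, so some choice misses none. The encoder
also stores the index of a code that works, and every query reads this index
first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:log}]
Suppose first that the sampler has switches. For $\eps\le1$ set
\[
K=\log q+1,\qquad k=\lceil n(H+\eps/2)\rceil,\qquad
\gamma=\frac{\eps}{8K},\qquad \xi=\frac{\eps}{40\lceil\log q\rceil}.
\]
For large $n$ we have $k\le Kn$. Choose $s=O(\log(1/\eps))$ with
$Ce^{-\kappa s}\le\xi$.

Let $G$ be the event that all trees halt, at most $\xi n$ of them read more
than $s$ bits, and at least $2^{-r-1}\beta n$ switches are armed. Switches
are armed independently, each with probability at least $2^{-r}$. With
\eqref{eq:tail}, this gives $\Pr[G]\to1$. Put $A_x=G\cap\{\Phi(U)=x\}$, and
call $x$ \emph{typical} if
\[
P(x)\ge2^{-n(H+\eps/4)}\quad\text{and}\quad\Pr[G\mid\Phi(U)=x]\ge1/2.
\]
By \eqref{eq:H} and Markov's inequality, $X$ is typical with probability
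tending to one. For typical $x$ and large $n$,
\[
\Pr[U\in A_x]\ge2^{-k+\eps n/4-1}\ge2^{-(1-\gamma)k}.
\]

To check \eqref{eq:escape}, fix $U\in A_x$ and an armed switch. Suppose the
passage to $U^\delta$ keeps the ordinary bits of this switch and flips its
special bit. Then an output symbol changes, so $U^\delta\notin A_x$. Each
ordinary bit is kept with probability at least $1/2$, whatever the value of
$d$. By \eqref{eq:flip}, the event just described therefore has probability
at least $2^{-r}\cdot\frac25\min(1,D\delta)$. These events are independent
for different switches, so
\[
\rho_{A_x}(\delta)\le\exp\bigl(-\tfrac15\beta4^{-r}n\min(1,D\delta)\bigr).
\]
Thus \eqref{eq:escape} holds with $c=\min\{1/5,\ \beta4^{-r}/(5K)\}$, which
does not depend on $\eps$. Lemma~\ref{lem:cover} applies with a constant $d$
and with $D=O(\log(1/\eps))$. It shows that step~1 of \textsc{Encode} fails
with probability $o(1)$, uniformly over typical $x$.

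Next take $g=\lceil5\xi n\rceil$, so that $|E|\le g/5$. The set $E$ is
independent of the assignment of cells. If step~3 fails, the $v\ge2$
positions that remain occupy at most $v/2$ cells in each section. For a fixed
set of $v$ positions and one section, this has probability at most
\[
\binom g{\lfloor v/2\rfloor}\Bigl(\frac v{2g}\Bigr)^v\le\Bigl(\frac{ev}{2g}\Bigr)^{v/2}.
\]
So step~3 fails with probability at most
\[
\sum_{2\le v\le g/5}\Bigl(\frac{eg}{5v}\Bigr)^v\Bigl(\frac{ev}{2g}\Bigr)^{3v/2}
\le\sum_{2\le v\le g/5}(v/g)^{v/2}.
\]
The last sum tends to zero, since each term does and the $v$th term is at
most $5^{-v/2}$. A cell reserved for $j$ is not used by any position removed
after $j$. Hence step~4 never disturbs an equation that it has already
satisfied.

When the encoder succeeds, \textsc{Decode}$(j)$ returns $x_j$ for every $j$.
The error probability averaged over codes tends to zero, so it does for some
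sequence of codes. The stored length is
$k+3g\lceil\log q\rceil\le n(H+7\eps/8)+O(1)$. The number of probes is at
most
\[
ds+Dr+3\lceil\log q\rceil=O(\log(1/\eps)).
\]

If the sampler has no switches, omit them from $G$ and give every bit degree
$D$. Shrink $A_x$ to probability exactly $2^{-(1-\gamma)k}$, and obtain
\eqref{eq:escape} as in \eqref{eq:generic}. The rest of the argument is
unchanged, and the number of probes is at most $Ds+3\lceil\log q\rceil$.
\end{proof}

The next two proofs build samplers out of \emph{draws}. A draw selects one of
a bounded number $N_0$ of outcomes, from a distribution that may depend on
the outcomes of other draws. It has its own infinite string of bits and uses
the interval algorithm \cite{HH}. That is, it divides $[0,1)$ into intervals
of the required lengths, and reads the binary digits of a point until the
interval containing the point is determined. We make it read at least one
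digit. A tree performs each draw at most once and remembers the outcome.
Reading a special bit counts as a draw.

A draw reads more than $l\ge1$ bits with probability at most $N_02^{-l}$.
Also, an outcome of probability at least $\alpha$ is forced by some setting
of the first $\lceil\log(1/\alpha)\rceil+1$ bits.

\begin{lemma}
\label{lem:draws}
An exact sampler built from draws is light-tailed if the following hold.
\begin{enumerate}
\item[(a)] The number of draws made by a tree has an exponential tail,
uniformly in the tree and in $n$.
\item[(b)] For each $s$ there is $B(s)$, independent of $n$, such that each
bit appears in the first $s$ levels of at most $B(s)$ trees.
\end{enumerate}
\end{lemma}

\begin{proof}
Given the past of a tree, the number $l$ of bits read by its next draw
satisfies $\E\,2^{l/2}\le N_1$ for a constant $N_1\ge2$. So the first $v$
draws read more than $s$ bits with probability at most $N_1^v2^{-s/2}$. Take
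$v=\lfloor s/(4\log N_1)\rfloor$ and use (a). It follows that a tree reads
more than $s$ bits with probability at most $C'e^{-\kappa s}$, for some
constants $C',\kappa>0$.

This event depends only on the fewer than $2^s$ bits in the first $s$ levels
of the tree. By (b), it is independent of the corresponding event for each of
the other trees, with at most $2^sB(s)$ exceptions. The number of trees
reading more than $s$ bits therefore has variance $O(n)$ for fixed $s$.
Chebyshev's inequality gives \eqref{eq:tail} with $C=2C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hmm}]
Let $\Pi$ be the transition matrix on the state set $\mathcal S$. Fix $L$ so
large that $\Pi^L$ has positive entries and $LH>2\log|\mathcal S|$. Put
$Z_b=S_{bL}$ and $W_b=(X_{(b-1)L+1},\dots,X_{bL})$. Given the skeleton
$(Z_b)$, the words $W_b$ are independent, and the law of $W_b$ depends only
on $(Z_{b-1},Z_b)$.

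The entropy of $W_1$ is at least $LH$, so $W_1$ is not a function of
$(Z_0,Z_1)$. Hence there are states $z,z'$, distinct words $w^0,w^1$, and
$\alpha\in(0,1/2)$ such that each of the two words has conditional
probability at least $\alpha$ given $(Z_0,Z_1)=(z,z')$.

Let $\lambda$ be the least entry of $\Pi^L$. Each row of $\Pi^L$ is a mixture
of the uniform distribution, with weight $\lambda$, and a residual
distribution. Draw $Z_0$ from the stationary law. For each $b\ge1$, draw a
coin that declares $b$ \emph{fresh} with probability $\lambda$. Draw $Z_b$
uniformly if $b$ is fresh, and from the residual distribution of $Z_{b-1}$
otherwise.

If $(Z_{b-1},Z_b)\ne(z,z')$, draw $W_b$ from its conditional law. Otherwise
draw a selector coin that is on with probability $2\alpha$. If it is on, let
a special bit belonging to block $b$ choose between $w^0$ and $w^1$. If it is
off, draw $W_b$ from the distribution that remains after mass $\alpha$ is
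removed from each of $w^0,w^1$ and the rest is normalized. The output has
exactly the law of the source.

A tree in block $b$ inspects the coins $b-1,b-2,\dots$ until it reaches a
fresh index or zero. From there it computes the skeleton forward to $Z_b$,
and then computes $W_b$. The distance it looks back has a geometric tail,
which gives (a) of Lemma~\ref{lem:draws}. Its first $s$ bits belong to blocks
within distance $s+1$ of $b$, which gives (b). It reads at most one special
bit.

For each even $b\ge2$ with $bL\le n$, a bounded number of ordinary bits can
force the following: $b-1$ and $b$ are fresh, $(Z_{b-1},Z_b)=(z,z')$, and the
selector of block $b$ is on. These bits, the special bit of block $b$, and a
position where $w^0$ and $w^1$ differ form a switch. The switches are
disjoint, and for large $n$ there are at least $n/(3L)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gibbs}]
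We first describe how to resample site $j$ given the values $y$ of its
neighbors. Put $\lambda=e^{-1/(2\Delta)}$, and write
$\psi_{ij}=\lambda+(1-\lambda)\psi'_{ij}$ with $0\le\psi'_{ij}\le1$. Repeat
the following round until a proposal is accepted. Propose a symbol $\sigma$
with probability proportional to $\psi_j(\sigma)$. Mark each neighbor
independently with probability $1-\lambda$. Accept with probability
$\prod_{i\text{ marked}}\psi'_{ij}(y_i,\sigma)$. A proposal $\sigma$ is
accepted with probability $\prod_i\psi_{ij}(y_i,\sigma)$, so the result has
the correct conditional law.

Generate the marks for all rounds in advance. Let $V$ be the set of neighbors
marked before the first round with no marks. That round always accepts. Thus
the law of $V$ does not depend on $y$, and given $V$ the law of the result
depends only on $(y_i)_{i\in V}$. By Wald's identity,
\[
\E|V|\le\Delta(1-\lambda)\lambda^{-\Delta}\le\tfrac12e^{1/2}<0.83.
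\]
An update can therefore be made with two draws: first $V$, and then the new
symbol given the values on $V$.

Consider sweeps at times $\dots,-2,-1$, each updating sites $1,\dots,n$ in
order, with separate draws for all updates. To evaluate an update, draw its
set $V$, recursively evaluate the latest earlier update of each site in $V$,
and then draw the symbol. Each newly visited update has a fresh set $V$, with
$|V|\le\Delta$ and mean size below $0.83$. A recursion started from at most
$\Delta$ updates can visit more than $v$ updates only if the first $v$ set
sizes sum to more than $v-\Delta$. By the Azuma--Hoeffding inequality, this
has probability exponentially small in $v$.

Let $Y_j$ be the value of the last update of site $j$. Start the same updates
at time $-\tau$ from an independent sample of $P$. The final configuration
has law $P$, and it equals $Y$ unless one of the $n$ recursions goes back
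beyond time $-\tau$. Letting $\tau\to\infty$ shows that $Y$ has law $P$.

Now fix an independent set $I$ with $|I|\ge n/(\Delta+1)$. Output $Y_j$ for
$j\notin I$, and resample each $j\in I$ once more given its neighbors in $Y$.
This preserves the law $P$. Every conditional probability of a symbol is at
least $\omega e^{-1/2}/q$, and hence exceeds $\alpha=\omega/(4q)$. We may
therefore perform the last resampling as follows. Draw a selector coin that
is on with probability $2\alpha$. If it is on, let a special bit belonging to
$j$ choose between two fixed symbols. If it is off, evaluate $Y$ at the
neighbors of $j$ and draw from the normalized remainder of the conditional
law.

Only tree $j$ reads the special bit of $j$. This bit and a bounded number of
bits forcing the selector on form a switch, and these $|I|$ switches are
disjoint. Condition (a) of Lemma~\ref{lem:draws} was shown above. The first
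$s$ bits read by tree $j$ belong to sites within distance $s+1$ of $j$, so
(b) follows from the degree bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let the word have length $\ell$ and probability $p$. Take $(k,t)$ codes with
$t\ge1$, $k\le n(H+\eps)$ and vanishing error probability, and let $M$ be the
stored message. The entropy of $X$ is at least $nH$. By Fano's inequality,
the divergence of $M$ from the uniform distribution on $\{0,1\}^k$ is at most
$\eps n+o(n)$.

Put $u=\ell t$. Let $F_j$ indicate that the word occurs in $X$ at position
$j$, and let $\hat F_j$ indicate the same for the decoder's output. Then
$\hat F_j$ is computed from $M$ by a tree of depth at most $u$, and
$\Pr[\hat F_j\ne F_j]=o(1)$ uniformly in $j$.

Fix $\gamma>0$ and let $N=\lceil\gamma n\rceil$. Choose $J_1,\dots,J_N$
independently and uniformly from $[n-\ell+1]$, and run the trees for
$\hat F_{J_1},\dots,\hat F_{J_N}$ in turn. Given these indices, the sequence
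of answers is a function of $M$. Its divergence from the law it would have
under a uniform message is therefore at most $\eps n+o(n)$. By the chain
rule, some run $i$ has expected conditional divergence at most
$\eps/\gamma+o(1)$. Let $Y$ be the answers obtained before this run, and put
\[
\pi=\Pr[F_{J_i}=1\mid Y,J_1,\dots,J_i].
\]
Under a uniform message, the corresponding conditional probability of
$\hat F_{J_i}=1$ is a multiple of $2^{-u}$. Pinsker's and Jensen's
inequalities give
\begin{equation}
\label{eq:neardyadic}
\E\,\mathrm{dist}(\pi,2^{-u}\mathbb{Z})\le\sqrt{\eps/\gamma}+o(1).
\end{equation}

We next show that $\pi$ is close to $p$. Fix $J_1,\dots,J_{i-1}$. Then $Y$
has entropy at most $uN$, and $J_i$ is independent of $(X,Y)$. For
$L\ge\ell$, let $\iota_L=I(S_0;S_{L-\ell+1})$, which decays exponentially in
$L$. Within one residue class modulo $L$, write $F_{<j}$ for the earlier
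indicators of the class. By the Markov property,
\[
I(F_j;Y)\le I(F_j;F_{<j})+I(F_j;Y\mid F_{<j})\le\iota_L+I(F_j;Y\mid F_{<j}).
\]
The last terms sum to at most $uN$ over the class. Hence the average of
$I(F_j;Y)$ over all $j$ is at most $\iota_L+Lu\gamma+o(1)$. Pinsker's
inequality now gives
\[
\E|\pi-p|\le\sqrt{\iota_L+Lu\gamma}+o(1).
\]
Combining this with \eqref{eq:neardyadic} and letting $n\to\infty$, we obtain
\[
2^{-\nu u}\le\sqrt{\eps/\gamma}+\sqrt{\iota_L+Lu\gamma}.
\]
Choose $L=O(u)$ with $\iota_L\le4^{-\nu u}/8$, and take
$\gamma=4^{-\nu u}/(8Lu)$. The second root is then at most $2^{-\nu u}/2$, so
$\eps\ge\gamma4^{-\nu u}/4=2^{-O(t)}$.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{VWY}
E.~Viola, O.~Weinstein and H.~Yu, ``How to store a random walk,'' in
\emph{Proc. SODA}, 2020. arXiv:1907.10874.

\bibitem{MHMP}
A.~Makhdoumi, S.-L. Huang, M.~M\'edard and Y.~Polyanskiy, ``On locally
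decodable source coding,'' arXiv:1308.5239, 2013.

\bibitem{MCW}
A.~Mazumdar, V.~Chandar and G.~W. Wornell, ``Local recovery in data
compression for general sources,'' in \emph{Proc. ISIT}, 2015.

\bibitem{TBW}
K.~Tatwawadi, S.~S. Bidokhti and T.~Weissman, ``On universal compression with
constant random access,'' in \emph{Proc. ISIT}, 2018.

\bibitem{Pat}
M.~P\u{a}tra\c{s}cu, ``Succincter,'' in \emph{Proc. FOCS}, 2008.

\bibitem{HLYZZ}
Y.~Hu, J.~Liang, H.~Yu, J.~Zhang and R.~Zhou, ``Optimal static dictionary with
worst-case constant query time,'' arXiv:2412.10655, 2024.

\bibitem{CTV}
V.~Chandar, A.~Tchamkerten and S.~Vatedka, ``Compression of sources with
memory and private random access,'' arXiv:2611.11501, 2026.

\bibitem{Vio}
E.~Viola, ``The complexity of distributions,'' \emph{SIAM Journal on
Computing}, vol.~41, 2012.

\bibitem{WM}
M.~J. Wainwright and E.~Martinian, ``Low-density graph codes that are optimal
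for binning and coding with side information,'' \emph{IEEE Transactions on
Information Theory}, vol.~55, 2009.

\bibitem{MA}
K.~S. Meel and S.~Akshay, ``Sparse hashing for scalable approximate model
counting: theory and practice,'' in \emph{Proc. LICS}, 2020.

\bibitem{MY}
E.~Martinian and J.~S. Yedidia, ``Iterative quantization using codes on
graphs,'' in \emph{Proc. 41st Allerton Conference}, 2003.

\bibitem{MWHC}
B.~S. Majewski, N.~C. Wormald, G.~Havas and Z.~J. Czech, ``A family of perfect
hashing methods,'' \emph{The Computer Journal}, vol.~39, 1996.

\bibitem{PW}
J.~G. Propp and D.~B. Wilson, ``Exact sampling with coupled Markov chains and
applications to statistical mechanics,'' \emph{Random Structures and
Algorithms}, vol.~9, 1996.

\bibitem{FGWWY}
W.~Feng, H.~Guo, C.~Wang, J.~Wang and Y.~Yin, ``Towards derandomising Markov
chain Monte Carlo,'' arXiv:2211.03487, 2022.

\bibitem{LWY}
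H.~Liu, C.~Wang and Y.~Yin, ``Local Gibbs sampling beyond local uniformity,''
arXiv:2502.10795, 2025.

\bibitem{Vio2}
E.~Viola, ``Bit-probe lower bounds for succinct data structures,''
\emph{SIAM Journal on Computing}, vol.~41, 2012.

\bibitem{OD}
R.~O'Donnell, \emph{Analysis of Boolean Functions}. Cambridge University
Press, 2014.

\bibitem{HH}
T.~S. Han and M.~Hoshi, ``Interval algorithm for random number generation,''
\emph{IEEE Transactions on Information Theory}, vol.~43, 1997.

\end{thebibliography}
\end{small}
\end{document}
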